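\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\LCT}{LCT}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\gp}{\mathrm{gp}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{ThA}{Theorem \ref{ThResol}}
\newtheorem*{ThB}{Theorem \ref{ThLct}}
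{\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Nada}[Theorem]{}
}
\numberwithin{equation}{Theorem}

\title[Sparse ideals in positive characteristic]{Log-resolution and log canonical threshold of a sparse ideal in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an ideal in $n$ variables whose generators involve $m$ monomials has a log-resolution in characteristic $p$, unless $p$ divides a non-zero value taken at the exponents by one of finitely many integer polynomials depending only on $m$ and $n$. The coefficients are arbitrary, and the degree $d$ may be arbitrarily large compared with $p$. For given exponents only $O(\log d)$ primes are excluded.

Under the same hypothesis, the log canonical threshold is the minimum of a quotient of two linear forms over the rays of boundedly many cones defined by the exponents.
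\end{abstract}

\maketitle

\section*{Introduction}

A log-resolution of an ideal $\fa\subset k[x_1,\ldots,x_n]$ is a smooth birational model on which $\fa$ defines a divisor with simple normal crossings. Multiplier ideals and the log canonical threshold are read off from such a model. In characteristic zero it exists by Hironaka's theorem. In characteristic $p>0$ resolution is known up to dimension three \cite{CP}, and there is no accepted proof in higher dimension.

Two kinds of results in arbitrary dimension are close to ours. The first concerns equations of a special shape. Howald \cite{Ho} computed the multiplier ideals of monomial ideals. Toric and binomial varieties can be resolved in every characteristic \cite{GT,BM06,Bl}. Extending work of Shibuta and Takagi \cite{ST}, Blanco and Encinas \cite{BE} showed in characteristic zero that the log canonical threshold of any binomial ideal is a minimum over the rays of a fan. The size of this fan depends on the numbers of variables and generators, and not on the degree. These methods rely on the fact that a binomial ideal becomes locally monomial after a toric modification. This fails for trinomials, which already define every affine variety.

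The second kind concerns large characteristic. Bierstone, Grigoriev, Milman and W{\l}odarczyk \cite[Appendix]{BGMW} proved that Hironaka's algorithm works when $p$ exceeds a function of the degree and of the numbers of variables and equations.
\medskip

Here we replace the degree by the number of monomials. Let $k$ be algebraically closed of characteristic $p>0$, and let $A$ be an $m\times n$ matrix with rows $a_1,\ldots,a_m\in\NN^n$. An ideal is \emph{supported on $A$} if it is generated by linear combinations of $x^{a_1},\ldots,x^{a_m}$. We say that $A$ is \emph{$C$-tame} (at $p$) if, for every integer polynomial $P$ in $mn$ variables whose degree and coefficients are at most $C$ in absolute value, the integer $P(A)$ is either zero or prime to $p$.

\begin{ThA}
There is a constant $C=C(m,n)$ such that every non-zero ideal supported on a $C$-tame matrix has a log-resolution.
\end{ThA}

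There is no condition on the coefficients. In particular, no non-degeneracy with respect to the Newton polyhedron is assumed. A matrix with entries at most $d$ is $C$-tame at all but $O_{m,n}(\log d)$ primes. For a fixed large $p$, the $C$-tame matrices have density $1-O_{m,n}(1/p)$, so that degrees and multiplicities are unbounded (Remark~\ref{RemPrimes}).

The second result extends the description in \cite{BE} to all these ideals.

\begin{ThB}
Under the same hypothesis, the log canonical threshold of $\fa$ at a point is the minimum of a function
\[
\LCT(v,\sigma)=\frac{v_1+\cdots+v_n+\kappa\cdot\sigma}{\ell\cdot\sigma},
\qquad (v,\sigma)\in\RR^n_{\geq0}\times\RR^N_{\geq0},
\]
over the rays of some cones defined by linear inequalities in $v$, $Av$ and $\sigma$. The number $N$ and the coefficients of $\kappa$, $\ell$ and the inequalities are integers bounded by $C$.
\end{ThB}

We also resolve the irreducible components of $V(\fa)$, and the hypersurfaces $g(y)=f(x)$ with $f$ supported on $A$ and $g$ any non-constant polynomial in one variable, such as $y^{p^e}=f(x)$.
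\medskip

The geometric part of the proof is the logarithmic weighted algorithm of Abramovich, Temkin and W{\l}odarczyk \cite{ATW20,ATW24}, McQuillan \cite{McQ} and Quek \cite{Qu}, written with the cobordant blowing ups of \cite{Wl}. Those algorithms are established in characteristic zero, so section~\ref{SecBlow} proves what we need. We define the centers by Jacobian extensions, in the spirit of Boardman \cite{Bo}, which avoids gluing.

The main difficulty is to show that the algorithm never meets a $p$-th power. The sparse shape of the equations is lost at the first change of coordinates. What remains is that all local equations are built from the series $(1+z)^a$ by a bounded number of substitutions, implicit functions and divisions. Theorem~\ref{ThZero} shows that a non-zero series of this kind has bounded order, so these series form a quasianalytic class, as in \cite{BM04}. In characteristic zero such estimates belong to the theory of fewnomials \cite{Kh}. Our proof in characteristic $p$ combines Ax's argument on logarithmic forms \cite{Ax} with Newton's lemma in an ultraproduct. Lifting power series rings into ultraproducts goes back to Aschenbrenner and Schoutens \cite{AS}; here the lifting must also respect the power functions. See \cite{Ko} for Ax--Schanuel inequalities for $p$-adic powers.

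The proof gives no numerical value for $C$. Tameness cannot be removed from Theorem~\ref{ThLct} (Example~\ref{ExWild}), and Theorem~\ref{ThResol} without it would be the general problem of log-resolution in affine space.

\section{Log-resolution and toroidal models}

Varieties are irreducible and defined over $k$. We write $W=\mathbb{A}^n$, and $T\subset W$ for the torus.

\begin{Definition}
A \emph{log-resolution} of $\fa\neq0$ is a projective birational morphism $Y\to W$, with $Y$ smooth and $\fa\OO_Y$ invertible, such that the union of $V(\fa\OO_Y)$ and the exceptional locus is a divisor with simple normal crossings.

For a closed point $\xi\in V(\fa)$, the \emph{log canonical threshold} $\lct_\xi(\fa)$ is the infimum of $\ld(F)/\ord_F(\fa)$ over the prime divisors $F$ over $W$ whose center contains $\xi$. Here $\ld$ is the log discrepancy. If a log-resolution exists, the infimum is attained on it.
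\end{Definition}

\begin{Nada}\label{Toroidal}
A \emph{toroidal variety} is a pair $(X,E)$ having, Zariski locally, a smooth morphism to a normal affine toric variety such that $E$ is the preimage of the toric boundary. We recall some facts from \cite{KKMS,Ka}.

For a closed point $\zeta$, let $Q=Q_\zeta$ be the monoid of germs of effective Cartier divisors supported on $E$. The rays of its dual cone correspond to the components of $E$ through $\zeta$. There are \emph{presentations}
\[
\widehat\OO_{X,\zeta}=k[[Q]][[z_1,\ldots,z_r]],
\]
where the \emph{monomial} $u^q$ is an equation of $q\in Q$. Let $\fn$ be the ideal generated by the $u^q$ with $q\neq0$, and write $\bar f\in k[[z]]$ for the class of $f$ modulo $\fn$.

The sheaf $\Omega=\Omega_X$ of logarithmic one-forms is locally free. Its completion at $\zeta$ has a basis formed by the $dz_i$ and the $d\log u^q$, with $q$ in a basis of the lattice $Q^{\gp}$. The dual basis consists of the $\partial_i=\partial/\partial z_i$ and of derivations $\theta\in\Hom(Q^{\gp},k)$, acting by $\theta(u^q)=\theta(q)u^q$ and $\theta(z_i)=0$. The pair $(X,E)$ is log canonical.
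\end{Nada}

The following notion plays the role of the pseudo-resolutions of \cite{BE}.

\begin{Definition}
Let $U$ be a dense open subset of a variety $Z$. A \emph{toroidal model} of $(Z,U)$ is a toroidal variety $(X,E)$, with an action of a torus $G$ and an invariant morphism $X\to Z$, such that
\begin{itemize}
\item the stack $[X/G]$ has finite inertia, and its coarse space is projective over $Z$;
\item $X\setminus E$ is the preimage of $U$, and it is a $G$-torsor over $U$.
\end{itemize}
\end{Definition}

Closed invariant subsets of $X$ have closed image in $Z$. The first condition is preserved on passing to the stack-theoretic Proj of a finitely generated graded algebra, finite in degree zero. Indeed, the new coarse space is the Proj of the algebra of invariants. This applies to blowing ups and to root stacks.

\begin{Proposition}\label{PropModel}
If $(Z,U)$ has a toroidal model $X$, then there is a projective morphism $Y\to Z$, which is an isomorphism over $U$, such that $Y$ is a smooth variety and $Y\setminus U$ is a divisor with simple normal crossings. An ideal on $Z$ which becomes invertible on $X$ becomes invertible on $Y$.
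\end{Proposition}

\begin{proof}
By \cite[Ch.~II, \S2]{KKMS}, the normalized blowing up of a suitable monomial ideal makes $X$ smooth and $E$ a divisor with simple normal crossings. Since $G$ is connected, it preserves the strata and this ideal, so the action lifts. Thus we may assume that $[X/G]$ is a smooth stack with finite diagonalizable stabilizers, generically trivial, carrying a divisor with simple normal crossings.

For such a pair, Bergh's theorem \cite[Theorem~1.2]{Be} gives, in any characteristic, a sequence of smooth blowing ups and root constructions with the following properties. The final coarse space $Y$ is smooth. The total transform of the divisor, together with the exceptional divisors, has simple normal crossings on $Y$. The final stack is a root stack over $Y$. The sequence is functorial for smooth stabilizer preserving morphisms.

Functoriality for $U\to[X/G]$ and $U\to\Spec k$ shows that $U$ is not modified. The last assertion holds because a root stack is faithfully flat over $Y$.
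\end{proof}

\section{Weighted blowing ups}\label{SecBlow}

In this section $(X,E)$ is a toroidal variety and $I\neq0$ is a coherent ideal.

A \emph{weight} is a sequence $w=(w_1\geq w_2\geq\cdots)$ of non-negative rational numbers. We write $w\preceq w'$ for the termwise order and $w\leq w'$ for the lexicographic order. We set
\[
w^{(j)}=(w_1,\ldots,w_{j-1},w_j,w_j,w_j,\ldots).
\]
A \emph{filtration} is a decreasing multiplicative family of ideals $(J_c)_{c\in\QQ}$ with $J_c=\OO$ for $c\leq0$. It is \emph{generated} by some elements, given with positive degrees, if each $J_c$ is generated by their products of total degree at least $c$.

\begin{Definition}
For an ideal $I_1$ put $N(I_1)=I_1\Omega+\OO\,dI_1$. Let $\Jac(I_1,\ldots,I_j)$ be the ideal generated by the coefficients of the forms in $N(I_1)\wedge\cdots\wedge N(I_j)\subset\Omega^j$.

Give $I$ degree $1$ and $\OO$ degree $0$. From ideals $I_1,\ldots,I_j$ of degrees $c_1,\ldots,c_j$ we may form
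\begin{align*}
I_1\cdots I_j &\quad\text{in degree } c_1+\cdots+c_j,\\
\Jac(I_1,\ldots,I_j) &\quad\text{in degree } c_1+\cdots+c_j-(w_1+\cdots+w_j).
\end{align*}
Let $\cR(I,w)_c$ be the sum of all ideals of degree at least $c$ obtained in finitely many such steps. The weight $w$ is \emph{admissible} at $\zeta$ if $\cR(I,w)_c$ vanishes at $\zeta$ for every $c>0$.
\end{Definition}

The ideals $\cR(I,w)_c$ are coherent and form a filtration stable under both operations. Their construction commutes with completion. If $w\preceq w'$, then $\cR(I,w')\subset\cR(I,w)$. If $w$ is not admissible at $\zeta$, then all the $\cR(I,w)_c$ equal $\OO$ on a neighborhood of $\zeta$.

\begin{Lemma}\label{LemJac}
Let $w=(w_1,\ldots,w_h,0,0,\ldots)$ with $w_1,\ldots,w_h>0$. The following hold on an open subset of $X$, and also in a completed local ring.
\begin{enumerate}
\item Let $J$ be generated by functions $z_1,\ldots,z_h$, in degrees $w_1,\ldots,w_h$, and by some monomials. If $I\subset J_1$, then $\cR(I,w)\subset J$.
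\item Suppose that $z_i\in\cR(I,w^{(i)})_{w_i}$ for $i\leq h$, and that $dz_1,\ldots,dz_h$ are part of a basis of $\Omega$ at $\zeta$. Then no weight $w'<w$ is admissible at $\zeta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Since $du^q\in u^q\Omega$, we have $N(J_c)\subset J_c\Omega+\sum_iJ_{c-w_i}dz_i$. In a wedge product of $j$ such forms each $dz_i$ occurs at most once, so the loss of degree is at most $w_1+\cdots+w_j$. Hence $J$ is stable under both operations.

(2) Let $j\leq h$ be the first index with $w'_j<w_j$. For $i\leq j$ we have $w'\preceq w^{(i)}$, so $z_i\in\cR(I,w')_{w_i}$. The form $dz_1\wedge\cdots\wedge dz_j$ gives a unit in degree $w_j-w'_j>0$.
\end{proof}

\begin{Definition}\label{DefPrep}
The ideal $I$ is \emph{prepared} at a closed point $\zeta\in V(I)$, with weight $w$ as in Lemma~\ref{LemJac}, if there is a presentation of $\widehat\OO_{X,\zeta}$ in which
\begin{enumerate}
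\item $z_i\in\cR(I,w^{(i)})_{w_i}$ for $i\leq h$;
\item $\cR(I,w)$ is generated by $z_1,\ldots,z_h$, in degrees $w_1,\ldots,w_h$, and by finitely many monomials $u^{q_j}$, $q_j\neq0$, in positive degrees $c_j\in\ZZ+\sum_i\ZZ w_i$;
\item for each $j\leq h$ there is a relation $\beta_1w_1+\cdots+\beta_jw_j=1$ with $\beta\in\NN^j$ and $\beta_j\neq0$.
\end{enumerate}
\end{Definition}

We allow $h=0$, and we allow the set of monomials to be empty. By Lemma~\ref{LemJac}, $w$ is the smallest admissible weight at $\zeta$, so it is unique.

\begin{Remark}\label{RemACC}
There is no infinite strictly increasing sequence of weights satisfying (3) with $h\leq n$. Indeed, once $w_1,\ldots,w_{j-1}$ are fixed, $w_j$ is either zero or of the form $b/\beta_j$ with $b$ in a finite set.
\end{Remark}

\begin{Nada}\label{Blow}
Assume that $V(I)\neq\emptyset$, that $I$ is prepared at all closed points of $V(I)$, and that among their weights there is a smallest one, $w$. Let $\ell$ be the least common denominator of the $w_i$, and set $\kappa=\ell\sum_iw_i$ and $\cR=\cR(I,w)$. Let $S\subset V(I)$ be the closed set where $w$ is admissible. Its closed points are those of weight $w$. Consider the normalization of
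\[
\Spec_X\bigoplus_{j\in\ZZ}\cR_{j/\ell}\,s^{-j},
\]
and let $X'$ be the open subset where some section with $j>0$ is invertible. Let $E'$ be the union of $\{s=0\}$ and the preimage of $E$, and put $I'=s^{-\ell}I\OO_{X'}\subset\OO_{X'}$. We call $(X',E',I')$ the \emph{transform} of $(X,E,I)$.
\end{Nada}

\begin{Proposition}\label{PropBlow}
In this situation:
\begin{enumerate}
\item $(X',E')$ is a toroidal variety. If $\omega$ is a local generator of $\det\Omega_X$, then $s^{-\kappa}\omega\wedge d\log s$ generates $\det\Omega_{X'}$.
\item No weight $w'\leq w$ is admissible for $I'$ at any closed point.
\item If $X$ is a toroidal model of $(W,U)$ with torus $G$, and $I$ is invariant, then $h\leq n$. Moreover $X'$ is a toroidal model of some $(W,U')$ with torus $G\times\mathbb{G}_m$, and $I'$ is invariant.
\end{enumerate}
\end{Proposition}

\begin{proof}
Over $X\setminus S$ we have $X'=X\times\mathbb{G}_m$, and $\cR(I,w')\OO_{X'}\subset\cR(I',w')$ for every $w'$. Statements (1) and (2) follow over this open set.

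Let $\zeta\in S$ be a closed point, with maximal ideal $\mathfrak m$. For $i\leq h$, approximate $z_i$ by an algebraic section of $\cR(I,w^{(i)})_{w_i}$, modulo $\mathfrak m$ times the completion of this ideal. Choose also algebraic representatives for the monomials and for the other coordinates, and keep the same names. Let $J\subset\cR$ be the filtration generated by the new $z_1,\ldots,z_h$ and $u^{q_j}$. By Nakayama's lemma $J_1=\cR_1$ near $\zeta$, so $J=\cR$ near $\zeta$ by Lemma~\ref{LemJac}(1).

Near $\zeta$, the morphism $X\to\Spec k[Q][z]$ is \'etale, and $\cR$ is pulled back from the target. Hence $X'$ is the pull-back of an open subset of
\begin{equation}\label{EqChart}
\Spec k[Q'][z'_1,\ldots,z'_h,z_{h+1},\ldots,z_r],\qquad z_i=s^{\ell w_i}z'_i.
\end{equation}
Here $Q'\subset Q^{\gp}\oplus\ZZ$ is the saturation of the monoid generated by $Q$, by $(0,1)$, which corresponds to $s$, and by the $(q_j,-\ell c_j)$. The open subset is where some $z'_i$ or some $u^{q_j}s^{-\ell c_j}$ is invertible. So $X'$ is toroidal.

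Complete $\eta_i=dz_i$, $i\leq h$, to a basis $\eta_1,\eta_2,\ldots$ of $\Omega_X$ as in \ref{Toroidal}. Then $\Omega_{X'}$ has the basis $d\log s,\eta'_1,\eta'_2,\ldots$, where $\eta'_i=dz'_i$ for $i\leq h$ and $\eta'_i=\eta_i$ otherwise. We have
\begin{equation}\label{EqForms}
\eta_i\equiv s^{\ell w_i}\eta'_i \pmod{d\log s}.
\end{equation}
This proves (1).

For (2), let $\tilde w$ be $w$ or one of the $w^{(i)}$, so that $w\preceq\tilde w$. We claim that
\begin{equation}\label{EqTransf}
s^{-\ell c}\,\cR(I,\tilde w)_c\subset\cR(I',\tilde w)_c\qquad\text{for }c\in\tfrac1\ell\ZZ.
\end{equation}
It is enough to check this for the ideals obtained by the two operations, by induction on the number of steps. Products are clear. Suppose that $I_b\OO_{X'}\subset s^{\ell c_b}I'_b$ for $b=1,\ldots,j$. Then $N(I_b)$ pulls back into $s^{\ell c_b}N(I'_b)$ modulo $d\log s$. Let $g$ be the coefficient of $\eta_{i_1}\wedge\cdots\wedge\eta_{i_j}$ in a form of $N(I_1)\wedge\cdots\wedge N(I_j)$. By \eqref{EqForms},
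\[
s^{\ell(w_{i_1}+\cdots+w_{i_j})}g\in s^{\ell(c_1+\cdots+c_j)}\Jac(I'_1,\ldots,I'_j).
\]
Since $w_{i_1}+\cdots+w_{i_j}\leq\tilde w_1+\cdots+\tilde w_j$, the claim follows.

By \eqref{EqTransf}, $\cR(I',w)$ contains the $z'_i$ and the $u^{q_j}s^{-\ell c_j}$ in positive degrees. At each point of $X'$ over $\zeta$ one of them is a unit, so $w$ is not admissible. Also $z'_i\in\cR(I',w^{(i)})_{w_i}$, and Lemma~\ref{LemJac}(2) excludes every $w'<w$.

For (3), the filtration $\cR$ is invariant because it is canonical. The set $S$ has codimension at least $h$ and contains an orbit, which has codimension $n$. Hence $h\leq n$. The stack $[X'/(G\times\mathbb{G}_m)]$ is a stack-theoretic Proj over $[X/G]$. Finally, $\{s=0\}$ is the preimage of $S$, and $X'\setminus E'=(X\setminus(E\cup S))\times\mathbb{G}_m$.
\end{proof}

\section{Power series with large exponents}\label{SecSeries}

\begin{Nada}\label{Ultra}
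Fix $m$ and $n$. For each $\nu\geq1$, let $k_\nu$ be an algebraically closed field of characteristic $p_\nu$, and let $A_\nu$ be a matrix which is $\nu$-tame at $p_\nu$. Fix a non-principal ultrafilter on the set of indices; ``almost all $\nu$'' refers to it. Let $K$, $\bZ$ and $\cS_r$ be the ultraproducts of the rings $k_\nu$, $\ZZ_{(p_\nu)}$ and $k_\nu[[z_1,\ldots,z_r]]$. They are integral domains, and $K$ is algebraically closed of characteristic zero.

The entries of $A=(A_\nu)$ generate a subring of $\bZ$ whose non-zero elements are units of $\bZ$, by tameness. Its fraction field $\Lambda$ is therefore a countable \emph{subfield of $\bZ$}, and reduction embeds $\Lambda$ in $K$. This is the only way in which tameness is used.

Taking coefficients gives a surjective homomorphism
\[
\tau:\cS_r\longrightarrow K[[z_1,\ldots,z_r]],
\]
which commutes with derivatives and substitutions. We have $\tau F\neq0$ if and only if the order of $F_\nu$ is equal to one fixed integer for almost all $\nu$.

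For $\lambda\in\Lambda$ the binomial series $(1+z)^\lambda$ is an element of $\cS_1$. Writing $t$ for the variable, the multiplicative groups $1+t\cS_1$ and $1+tK[[t]]$ become $\Lambda$-vector spaces, and $\tau$ is linear between them.
\end{Nada}

\begin{Lemma}\label{LemLift}
Let $g_1,\ldots,g_N\in1+tK[[t]]$. There are $\tilde g_i\in1+t\cS_1$, with $\tau\tilde g_i=g_i$, which satisfy all the polynomial relations over $K[t]$, and all the relations $\prod_ig_i^{\lambda_i}=1$ with $\lambda\in\Lambda^N$, that hold between the $g_i$.
\end{Lemma}

\begin{proof}
The $g_i$ generate a free abelian group. Replacing them by a basis, we may assume that they are multiplicatively independent. They are then also independent modulo $K^\ast$. Let $\lambda^1,\ldots,\lambda^c\in\Lambda^N$ be a basis of the space of relations of the second kind. In the module of K\"ahler differentials of $L=K((t))$ over $K$, put
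\[
\omega_j=\sum_i\lambda^j_i\,d\log g_i.
\]

We claim that $dt,\omega_1,\ldots,\omega_c$ are linearly independent over $L$. The argument is that of Ax \cite{Ax}. The derivation $D=d/dt$ pairs to zero with each $\omega_j$ and to $1$ with $dt$, so a linear relation involves only the $\omega_j$. Take a shortest one, $\sum f_j\omega_j=0$, with some $f_j=1$. The $\omega_j$ are closed and pair to zero with $D$, so their Lie derivatives along $D$ vanish. Therefore $\sum D(f_j)\omega_j=0$, and by minimality all $f_j$ lie in $K$.

The vectors $\lambda^j$ remain independent over $K$, so we obtain $\sum b_i\,d\log g_i=0$ with $0\neq b\in K^N$. Taking residues along the prime divisors of a normal projective model of $K(g_1,\ldots,g_N)$ gives $\sum b_i\operatorname{div}(g_i)=0$. But these divisors are linearly independent over $\ZZ$, and hence over $K$. This contradiction proves the claim.

Let $\mathfrak p\subset K[t][Y_1,\ldots,Y_N]$ be the ideal of relations of $g$, and let $e$ be its height. Choose $P_1,\ldots,P_e\in\mathfrak p$ and $H\notin\mathfrak p$ with $H\mathfrak p\subset(P_1,\ldots,P_e)$. In characteristic zero, the gradients of the $P_i$ at $g$ form a basis of the linear relations between $dg_1,\ldots,dg_N$ modulo $dt$. By the claim, the Jacobian matrix with respect to $Y$ of the system
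\[
P_i(Y)=0\quad(i\leq e),\qquad Y^{\lambda^j}-1=0\quad(j\leq c)
\]
has rank $e+c$ at $g$. Choose a non-zero maximal minor, and let $\delta$ be its order in $t$.

Let $g^0$ be any lifting of $g$. For almost all $\nu$ this minor has order $\delta$ at $g^0_\nu$. The equations hold at $g^0_\nu$ modulo $t^{M_\nu}$, where $M_\nu$ tends to infinity along the ultrafilter. As soon as $M_\nu>2\delta$, Newton's lemma in $k_\nu[[t]]$ gives an exact solution $\tilde g_\nu$ congruent to $g_\nu^0$ modulo $t^{M_\nu-\delta}$. Then $\tau\tilde g=g$. In particular $H(\tilde g)\neq0$, so all elements of $\mathfrak p$ vanish at $\tilde g$.
\end{proof}

\begin{Definition}
Let $\cC=(\cC_r)_r$ be the smallest family of subrings $\cC_r\subset\cS_r$ which contains the polynomials over $K$ and the series $(1+z_1)^\lambda$, $\lambda\in\Lambda$, and is closed under the following operations:
\begin{itemize}
\item partial derivatives, and substitution of series without constant term;
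\item implicit functions: if $G(z,y)\in\cC_{r+1}$, $G(0)=0$ and $\partial_yG(0)\neq0$, then the solution $\phi$ of $G(z,\phi(z))=0$, $\phi(0)=0$, lies in $\cC_r$;
\item division by a coordinate: if $F\in\cS_r$ and $z_iF\in\cC_r$, then $F\in\cC_r$.
\end{itemize}
\end{Definition}

\begin{Theorem}\label{ThZero}
The map $\tau$ is injective on $\cC_r$.
\end{Theorem}

\begin{proof}
Let $0\neq F\in\cC_r$. Choose $b_\nu\in k_\nu^r$ at which the initial form of $F_\nu$ does not vanish. Then $F(bt)\neq0$ in $\cS_1$. Let $F_1,\ldots,F_l=F$ be a list in which each series is a polynomial or a power $(1+z_1)^\lambda$, or is obtained from earlier ones by a sum, a product or one of the operations above.

Choose a countable subring $R\subset K[[t]]$ containing $\Lambda$, $t$ and the $b_i$, with the following properties, where $R_+=R\cap tK[[t]]$. The group $1+R_+$ is stable under powers with exponent in $\Lambda$. For every $j$, every multi-index $\alpha$ and every tuple $\gamma$ in $R_+$, the series $(\partial^\alpha\tau F_j)(\gamma)$ lies in $R$.

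There is a ring homomorphism $\rho:R\to\cS_1$ which fixes $t$ and $R\cap K$, is $\Lambda$-linear on $1+R_+$, and satisfies $\tau\rho=\mathrm{id}$. Indeed, these requirements are countably many equations, and congruences modulo powers of $t$, in the unknowns $\rho(g)$. Every $g$ is the sum of a constant and an element of $1+tK[[t]]$, so any finite number of them can be satisfied by Lemma~\ref{LemLift}. By countable saturation of the ultraproduct, they can all be satisfied at once.

We show by induction along the list that each $\Phi=F_j$ satisfies
\begin{equation}\label{EqSection}
(\partial^\alpha\Phi)(\rho\gamma)=\rho\bigl((\partial^\alpha\tau\Phi)(\gamma)\bigr)
\quad\text{for all $\alpha$ and all tuples $\gamma$ in $R_+$.}
\end{equation}
For polynomials and powers this follows from the properties of $\rho$. It is preserved by sums, products, derivatives and substitutions, by the Leibniz and chain rules.

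Suppose that $G(z,\Phi)=0$ defines $\Phi$ implicitly, and put $g=(\tau\Phi)(\gamma)\in R_+$. Then $G(\rho\gamma,\rho g)=\rho(0)=0$, so $\rho g=\Phi(\rho\gamma)$ by uniqueness of the solution. This is the case $\alpha=0$. For $\alpha\neq0$, the product of $\partial^\alpha\Phi$ and a power of the unit $(\partial_yG)(z,\Phi)$ is an integer polynomial in the derivatives of $G$ at $(z,\Phi)$. This gives \eqref{EqSection}.

Suppose that $z_1\Phi=G$. If $\gamma_1=0$, use the identity $(\alpha_1+1)\partial^\alpha\Phi=\partial_1\partial^\alpha G$, valid on $z_1=0$. If $\gamma_1\neq0$, then $\rho\gamma_1\neq0$. The series $z_1^{\alpha_1+1}\partial^\alpha\Phi$ is an integer polynomial in $z_1$ and the derivatives of $G$, and we may cancel the power of $\rho\gamma_1$ in the domain $\cS_1$.

Thus $0\neq F(bt)=\rho\bigl((\tau F)(bt)\bigr)$, and so $\tau F\neq0$.
\end{proof}

\begin{Remark}
Apply repeatedly the decomposition $F=F|_{z_i=0}+z_iF'$. For $F\in\cC_r$, $j\leq r$ and $D\in\NN$ this gives
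\begin{equation}\label{EqTaylor}
F=\sum_{\mu\in\{0,\ldots,D\}^j}z_1^{\mu_1}\cdots z_j^{\mu_j}H_\mu,
\end{equation}
where $H_\mu\in\cC_r$, and $H_\mu$ does not involve $z_i$ whenever $\mu_i<D$.
\end{Remark}

\section{Local form of the transforms of a sparse ideal}\label{SecLocal}

An ideal on $W$ is \emph{locally supported on $A$} if its stalk at each closed point is generated by linear combinations of $x^{a_1},\ldots,x^{a_m}$. Start from $X_0=W$, $E_0=W\setminus T$ and such an ideal $I_0=\fa\neq0$. Suppose that $i$ successive transforms \ref{Blow} are defined, with new variables $s_1,\ldots,s_i$ and result $(X_i,E_i,I_i)$.

The Laurent monomials in $x_1,\ldots,x_n,s_1,\ldots,s_i$ have divisors supported on $E_i$. For a closed point $\zeta\in X_i$ this gives a map $\ZZ^{n+i}\to Q_\zeta^{\gp}$. Let $P_\zeta$ be the preimage of $Q_\zeta$, and let $P_\zeta^\times$ be the kernel. A \emph{word} is an integer combination of the unit vectors of $\ZZ^{n+i}$ and of the vectors $(a_j,0)$. Its \emph{class} is its image in $Q_\zeta^{\gp}$.

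In the rest of this section we are in the setting \ref{Ultra}. We are given ideals $\fa_\nu\neq0$ locally supported on $A_\nu$, whose first $i$ transforms are defined for almost all $\nu$. We omit the index $\nu$. Thus a \emph{point} is a sequence of closed points, and assertions are meant for almost all $\nu$. Weights, multi-indices, the lengths of finite lists and \emph{the coefficients of words} are always independent of $\nu$. In particular, the entries of a word lie in $\Lambda$.

\begin{Definition}\label{DefBounded}
Given a presentation at a point $\zeta$, let $\cA$ be the ring of all series
\[
F(u^{q_1},\ldots,u^{q_e},z_1,\ldots,z_r),\qquad e\in\NN,\quad F\in\cC_{e+r},
\]
where $q_1,\ldots,q_e\in Q\setminus\{0\}$ are classes of words. The point $\zeta$ is \emph{bounded} if
\begin{enumerate}
\item $\ZZ^{n+i}\to Q^{\gp}$ is onto, and the cone spanned by $P_\zeta$ is generated by finitely many words;
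\item in some presentation, the completion of $I_i$ is generated by finitely many elements of $\cA$.
\end{enumerate}
\end{Definition}

Every point of $X_0$ is bounded. To see this, write $x_j=\zeta_j(1+z_j)$ for the coordinates with $\zeta_j\neq0$, and take the other coordinates as monomials.

\begin{Lemma}\label{LemLattice}
Let $\zeta$ satisfy \ref{DefBounded}(1). Every $\Lambda$-linearly independent family of words in $P_\zeta^\times$ extends to a basis of $P^\times_\zeta\otimes\bZ$ formed by words. This basis extends by unit vectors to a basis of $\bZ^{n+i}$, in which all words have coordinates in $\Lambda$. In particular, a word with non-zero class has non-zero image in $Q^{\gp}\otimes K$.
\end{Lemma}

\begin{proof}
Extend the family to a maximal $\Lambda$-independent family of words in $P_\zeta^\times$, and then by unit vectors to a basis of $\Lambda^{n+i}$. The resulting matrix is invertible over $\Lambda$, and hence over $\bZ$. So the chosen words of $P_\zeta^\times$ span a direct summand of $\bZ^{n+i}$ contained in $P_\zeta^\times\otimes\bZ$. The two have the same rank, because the smallest face of the cone is spanned by the generators lying in it. Hence they are equal. The last assertion holds because $\Lambda$ embeds in $K$.
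\end{proof}

\begin{Lemma}\label{LemMonom}
Let $\zeta$ be bounded, and let $f\in\cA$ be given by a series which does not involve $z_1,\ldots,z_h$. Then $f$ is a finite sum $\sum_qu^qg_q$, where the $q\in Q$ are classes of words, none of the $u^q$ divides another, $g_q\in\cA$ and $\bar g_q\neq0$. Every ideal which contains $f$, and is stable under the derivations $\theta$ and $\partial_{h+1},\ldots,\partial_r$, contains these monomials $u^q$.
\end{Lemma}

\begin{proof}
Write $f=F(u^{q_1},\ldots,u^{q_e},z)$ with $F(U,z)\in\cC$. Let $Q_0=\sum_j\NN q_j$. It is a finitely generated submonoid of a torsion-free group and has no non-trivial units. So there is a grading $\delta:Q_0\to\NN$ which is positive on the $q_j$. For $\mu\in\NN^e$ let $F_\mu(z)\in\cC$ be the coefficient of $U^\mu$. For $q\in Q_0$ let $f_q$ be the sum of the finitely many $F_\mu$ with $\sum\mu_jq_j=q$.

We first show that $f=0$ if all $f_q$ vanish. Otherwise the image of $F_\nu$ in $k_\nu[[Q_0]][[z]]$ is non-zero. Give each $z_i$ degree one. The initial form of this image is non-zero at some character $\chi$ of $Q_0^{\gp}$ and some $z=b$. The substitution $U_j=\chi(q_j)t^{\delta(q_j)}$, $z=bt$ then turns $F$ into a non-zero element of $\cC_1$. Its image under $\tau$ is $\sum_q\chi(q)t^{\delta(q)}(\tau f_q)(bt)=0$, contradicting Theorem~\ref{ThZero}.

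In general, let $M$ be the ideal of the monoid $Q_0$ generated by the $q$ with $f_q\neq0$, and let $\widetilde M\subset\NN^e$ be its preimage. Apply \eqref{EqTaylor} to the variables $U$, with $D$ larger than all entries of the minimal generators of $\widetilde M$. A term $U^\mu H_\mu$ with $\mu\notin\widetilde M$ has no monomial with exponent in $\widetilde M$. By the previous paragraph, the sum of these terms contributes zero to $f$.

Grouping the other terms gives $f=\sum u^qg_q$, where $q$ runs over the minimal generators of $M$, $g_q\in\cA$ and $\bar g_q=f_q\neq0$. If $q-q'\in Q$ for two of these generators, we absorb the term of $q$ into that of $q'$. This does not change $\bar g_{q'}$.

Let $\mathfrak b$ be the ideal generated by the remaining $u^q$, so that $\mathfrak b/\fn\mathfrak b=\bigoplus_qu^qk_\nu[[z]]$. By Lemma~\ref{LemLattice}, these $q$ are distinct in $Q^{\gp}\otimes K$. Hence, for each $q$, some polynomial in the derivations $\theta$ sends $f$ to $u^q\bar g_q$ modulo $\fn\mathfrak b$. By Theorem~\ref{ThZero}, the order of $\bar g_q$ is independent of $\nu$, and so it is smaller than $p_\nu$. Some derivative of $\bar g_q$ with respect to $z_{h+1},\ldots,z_r$ is therefore a unit. By Nakayama's lemma, the derivatives of $f$ generate $\mathfrak b$.
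\end{proof}

\begin{Proposition}\label{PropPrep}
Let $\zeta\in V(I_i)$ be bounded. Then $I=I_i$ is prepared at $\zeta$, with a weight $w$ independent of $\nu$. In Definition~\ref{DefPrep}, the $q_j$ can be taken to be classes of words and the $c_j$ independent of $\nu$. In the same presentation, $I$ has finitely many generators, each of which is a finite sum of terms
\begin{equation}\label{EqTerms}
z^\beta g\ \ (\beta\cdot w\geq1)\qquad\text{or}\qquad z^\beta u^{q_j}g\ \ (\beta\cdot w+c_j\geq1),
\end{equation}
with $\beta\in\NN^h$ and $g\in\cA$.
\end{Proposition}

\begin{proof}
Let $f$ run over a finite set of generators of $I$ in $\cA$. We construct $w_1\geq\cdots\geq w_j>0$ and coordinates by induction on $j$, without changing the monomials or the ring $\cA$. We require that \ref{DefPrep}(1) and (3) hold for the indices up to $j$, and that
\begin{equation}\label{EqStar}
\alpha\cdot w^{(j)}\geq1\quad\text{for every monomial $z^\alpha$ occurring in some $\bar f$.}
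\end{equation}
For $j=0$ we put $w_0=1$ and $w^{(0)}=(1,1,\ldots)$. Then \eqref{EqStar} says that $\zeta\in V(I)$.

Suppose that step $j$ is done. By \eqref{EqTaylor} there is a finite expansion
\[
f=\sum_{\beta\cdot w<1}z^\beta f_\beta+\sum_{\beta\cdot w\geq1}z^\beta g_\beta,\qquad\beta\in\NN^j,
\]
with $f_\beta,g_\beta\in\cA$, where the $f_\beta$ do not involve $z_1,\ldots,z_j$.

Let $w'$ be any weight beginning with $w_1,\ldots,w_j$, and put $\cR'=\cR(I,w')$. For $l\leq j$ we have $w'\preceq w^{(l)}$, so $z_l\in\cR'_{w_l}$. Take $g\in\cR'_c$ and $l\leq j+1$, and consider the coefficients of $dz_1\wedge\cdots\wedge dz_{l-1}\wedge dg$. They show that
\begin{itemize}
\item for $l\leq j$, the derivation $\partial_l$ lowers degrees in $\cR'$ by at most $w_l$;
\item the derivations $\theta$ and $\partial_{j+1},\ldots,\partial_r$ lower them by at most $w'_{j+1}$.
\end{itemize}
Let $c=1-\beta\cdot w>0$. Then $g=\partial^\beta f/\beta!$ lies in $\cR'_c$, and
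\[
f_\beta\equiv\sum_{\gamma\in\NN^j,\ \gamma\cdot w<c}\frac{(-z)^\gamma}{\gamma!}\,\partial^\gamma g
\pmod{(z^\gamma:\gamma\in\NN^j,\ \gamma\cdot w\geq c)},
\]
as one checks on monomials. The factorials are independent of $\nu$, so they are invertible. We conclude that
\begin{equation}\label{EqCoeff}
f_\beta\in\cR'_{1-\beta\cdot w}.
\end{equation}

\emph{Case 1: some $\bar f_\beta$ is non-zero.} By Theorem~\ref{ThZero}, every non-zero $\bar f_\beta$ has an order independent of $\nu$. By \eqref{EqStar}, $w_j\ord\bar f_\beta\geq1-\beta\cdot w>0$. Set
\[
w_{j+1}=\max_{\bar f_\beta\neq0}\frac{1-\beta\cdot w}{\ord\bar f_\beta}\leq w_j.
\]
Then \ref{DefPrep}(3) and \eqref{EqStar} hold for $j+1$. Take $f_\beta$ attaining the maximum. It has a derivative $z^\ast$ of order $\ord\bar f_\beta-1$, with respect to $z_{j+1},\ldots,z_r$, such that $\bar z^\ast$ has order one. By \eqref{EqCoeff} for $w'=w^{(j+1)}$, we have $z^\ast\in\cR(I,w^{(j+1)})_{w_{j+1}}$.

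After renumbering the last $r-j$ coordinates, we may replace $z_{j+1}$ by $z^\ast$. The ring $\cA$ does not change, since $\cC$ is closed under implicit functions and substitutions. Modulo $\fn$ the change involves only $z_{j+1},\ldots,z_r$, which all have the same weight in $w^{(j+1)}$. So \eqref{EqStar} is preserved, and step $j+1$ is done.

\emph{Case 2: all $\bar f_\beta$ are zero.} By \eqref{EqStar} this happens at the latest for $j=r$. Set $h=j$ and $w=(w_1,\ldots,w_h,0,\ldots)$. The ideals $\cR(I,w)_c$ are stable under the $\theta$ and $\partial_{h+1},\ldots,\partial_r$. By Lemma~\ref{LemMonom} and \eqref{EqCoeff},
\[
f_\beta=\sum_qu^qg_q\qquad\text{with}\qquad u^q\in\cR(I,w)_{1-\beta\cdot w}.
\]
No $q$ is zero, because $\bar f_\beta=0$. This gives \eqref{EqTerms}. Let $J$ be the filtration generated by $z_1,\ldots,z_h$ and these monomials, with the indicated degrees. Then $J\subset\cR(I,w)$ and $I\subset J_1$. By Lemma~\ref{LemJac}(1), $J=\cR(I,w)$.
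\end{proof}

\begin{Proposition}\label{PropStep}
Suppose that all points of $X_i$ are bounded and that $V(I_i)\neq\emptyset$. Then the transform $(X_{i+1},E_{i+1},I_{i+1})$ is defined, the weight $w$ used to define it is independent of $\nu$, and all points of $X_{i+1}$ are bounded.
\end{Proposition}

\begin{proof}
For almost all $\nu$, the ideal is prepared at every closed point of $V(I_i)$. Otherwise a sequence of exceptions would contradict Proposition~\ref{PropPrep}. Number the countably many possible weights. For each $\nu$, choose a point whose weight has the largest number, or has number at least $\nu$ if there is no largest. By Proposition~\ref{PropPrep}, the number chosen is the same for almost all $\nu$. Hence only a fixed finite set of weights occurs. The smallest one exists, and it is the same for almost all $\nu$.

Let $\zeta'$ be a point of $X_{i+1}$ over $\zeta\in X_i$. If $\zeta\notin S$, then $X_{i+1}$ is locally $X_i\times\mathbb{G}_m$, and $\zeta'$ is bounded.

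Suppose that $\zeta\in S$, and use the presentation of Proposition~\ref{PropPrep}. Normalization commutes with the regular base change to $\widehat\OO_{X_i,\zeta}$. So $\widehat\OO_{X_{i+1},\zeta'}$ is the completed local ring of \eqref{EqChart} at a closed point. Let $\Phi$ be the face of $Q'$ formed by the monomials which are invertible there. Then $Q_{\zeta'}=Q'/\Phi$, and $P_{\zeta'}$ is the preimage of $Q'+\Phi^{\gp}$ under the surjection $\ZZ^{n+i+1}\to Q^{\gp}\oplus\ZZ$. The cone of $Q'$ is generated by images of words, and the cone of $\Phi$ by some of these images. This gives \ref{DefBounded}(1) at $\zeta'$.

We have $\Phi^{\gp}=P^\times_{\zeta'}/P^\times_\zeta$. By Lemma~\ref{LemLattice}, a basis of words of $P^\times_\zeta\otimes\bZ$ extends to one of $P^\times_{\zeta'}\otimes\bZ$, say by $b$ further words, and then to a basis of $\bZ^{n+i+1}$. The coordinates along these $b$ words define a linear map
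\[
\pi:(Q^{\gp}\oplus\ZZ)\otimes\bZ\longrightarrow\bZ^b.
\]
It is bijective on $\Phi^{\gp}\otimes\bZ$, and it sends words to $\Lambda^b$.

Extend evaluation at $\zeta'$ from $\Phi^{\gp}$ to a character $\chi$ of $Q^{\gp}\oplus\ZZ$. Write $[q]$ for the image of $q\in Q'$ in $Q_{\zeta'}$. The substitution
\begin{equation}\label{EqSubst}
u^q\longmapsto\chi(q)\,u^{[q]}\prod_{l=1}^b(1+y_l)^{\pi_l(q)}
\end{equation}
identifies the completion of $k_\nu[Q']$ with $k_\nu[[Q_{\zeta'}]][[y_1,\ldots,y_b]]$. Indeed, split $Q'+\Phi^{\gp}$ as $Q_{\zeta'}\oplus\Phi^{\gp}$. The substitution multiplies the monomials of the first summand by units. It sends local parameters of the torus of the second summand to local parameters of $k_\nu[[y]]$, since $\pi$ is invertible modulo $p_\nu$ on $\Phi^{\gp}$. Adding the coordinates $z'_l-z'_l(\zeta')$ and $z_{h+1},\ldots,z_r$, we get a presentation at $\zeta'$. Let $\cA'$ be its ring.

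By \eqref{EqSubst}, $u^q$ lies in $\cA'$ whenever $q\in Q'$ is the image of a word. This applies in particular to $s$ and to the $u^{q_j}s^{-\ell c_j}$. The $z'_l$ and the $z_l$ also lie in $\cA'$. By substitution, $\cA$ maps into $\cA'$. Therefore the terms \eqref{EqTerms}, divided by $s^\ell$, lie in $\cA'$. This gives \ref{DefBounded}(2).
\end{proof}

\section{Log-resolution and lct for sparse ideals}\label{SecMain}

We return to a single field $k$ and a single matrix $A$. We write $\ell_i$ and $\kappa_i$ for the integers of \ref{Blow} at the $i$-th transform, and $\ell$, $\kappa$ for the vectors they form.

\begin{Theorem}\label{ThBound}
There is a constant $C=C(m,n)$ with the following property. Let $A$ be $C$-tame, and let $\fa\neq0$ be locally supported on $A$. Then the successive transforms of $(W,W\setminus T,\fa)$ are defined until they reach $I_N=\OO_{X_N}$, and $N\leq C$. Thus $\fa\OO_{X_N}$ is generated by $s^\ell=s_1^{\ell_1}\cdots s_N^{\ell_N}$. Moreover $\ell_i,\kappa_i\leq C$, and at every closed point $\zeta\in X_N$:
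\begin{enumerate}
\item $\ZZ^{n+N}\to Q_\zeta^{\gp}$ is onto, and the cone of $P_\zeta$ is generated by words with coefficients at most $C$ in absolute value;
\item the class of $s^\ell$ in $Q^{\gp}_\zeta$ is either zero or not divisible by $p$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Suppose not, and for each $\nu$ choose a counterexample $(k_\nu,A_\nu,\fa_\nu)$ for $C=\nu$. This puts us in the setting of section~\ref{SecLocal}. By Proposition~\ref{PropStep} and induction, the transforms are defined for almost all $\nu$ as long as $V(I_i)\neq\emptyset$. Their weights are independent of $\nu$, and all their points are bounded.

By Proposition~\ref{PropBlow}, these weights increase strictly and have at most $n$ non-zero terms. By Remark~\ref{RemACC}, the process stops. Hence $N$, $\ell$ and $\kappa$ are independent of $\nu$, and they satisfy the required bounds for almost all $\nu$.

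So, for almost all $\nu$, either (1) or (2) fails with $C=\nu$ at some point $\zeta_\nu$. But the point $(\zeta_\nu)$ is bounded. This gives (1), and Lemma~\ref{LemLattice} gives (2), since the exponent of $s^\ell$ is a word. This is a contradiction.
\end{proof}

From now on $C$ is as in Theorem~\ref{ThBound}.

\begin{Theorem}\label{ThResol}
Let $A$ be $C$-tame, and let $\fa\neq0$ be locally supported on $A$. Then $\fa$ has a log-resolution $Y\to W$. It is an isomorphism over $T\setminus V(\fa)$, and the complement of this set in $Y$ is a divisor with simple normal crossings.
\end{Theorem}

\begin{proof}
By Proposition~\ref{PropBlow}(3), $X_N$ is a toroidal model of some $(W,U)$. Its boundary is defined by $x_1\cdots x_ns_1\cdots s_N$, and $\fa\OO_{X_N}=(s^\ell)$. Hence $U=T\setminus V(\fa)$. Apply Proposition~\ref{PropModel}. Since $W$ is smooth, the exceptional locus of $Y\to W$ is a divisor, and it is contained in $Y\setminus U$.
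\end{proof}

\begin{Remark}\label{RemPrimes}
The number of polynomials in the definition of $C$-tameness depends only on $m$ and $n$. If the entries of $A$ are at most $d$, with $d\geq2$, their values are $O(d^C)$. So $A$ is $C$-tame at all but $O(\log d)$ primes.

For fixed $p>C$, each non-zero polynomial in the list vanishes modulo $p$ on a proportion at most $C/p$ of all matrices. Thus the $C$-tame matrices have density $1-O(1/p)$.
\end{Remark}

\begin{Theorem}\label{ThLct}
Let $A$ and $\fa$ be as in Theorem~\ref{ThResol}, and let $\xi\in V(\fa)$ be a closed point. Let $\Gamma_\xi$ be the set of dual cones $P_\zeta^\vee\subset\RR^n_{\geq0}\times\RR^N_{\geq0}$, for the closed points $\zeta\in X_N$ over $\xi$. Each of them is defined by inequalities
\[
\alpha\cdot v+\mu\cdot Av+\beta\cdot\sigma\geq0
\]
with integer vectors $\alpha,\mu,\beta$ whose entries are at most $C$ in absolute value. Set
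\[
\LCT(v,\sigma)=\frac{v_1+\cdots+v_n+\kappa\cdot\sigma}{\ell\cdot\sigma},
\]
with value $\infty$ if $\sigma=0$. Then
\[
\lct_\xi(\fa)=\min\{\LCT(v,\sigma)\mid (v,\sigma)\text{ spans a ray of a cone in }\Gamma_\xi\}.
\]
In particular, there is a finite set of rational functions over $\QQ$, depending only on $m$ and $n$, such that $\lct_\xi(\fa)$ is the value at $A$ of one of them.
\end{Theorem}

\begin{proof}
The description of the cones is Theorem~\ref{ThBound}(1). Let $\ld'$ denote log discrepancies for the pair formed by $W'=W\times\mathbb{A}^N$ and the divisor $\{s_1\cdots s_N=0\}$. The morphism $(x,s):X_N\to W'$ is birational. Let $\upsilon$ be a positive rational multiple of a divisorial valuation, with a center on $X_N$. By Proposition~\ref{PropBlow}(1), and since $(X_N,E_N)$ is log canonical,
\begin{equation}\label{EqDiscr}
\ld'(\upsilon)\geq\upsilon(x_1\cdots x_n\,s^\kappa),\qquad\upsilon(\fa)=\upsilon(s^\ell).
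\end{equation}
Equality holds in the first formula for the components of $E_N$.

Let $c=\lct_\xi(\fa)$. The pair on $W'$, together with $\fa^c$, is log canonical over a neighborhood of $\xi$, as one sees on $Y\times\mathbb{A}^N$. A ray of $P^\vee_\zeta$ is spanned by $(\ord_Dx,\ord_Ds)$ for a component $D$ of $E_N$ through $\zeta$. Hence $\LCT\geq c$ on all the rays.

Conversely, let $F\subset Y$ be a divisor computing $c$. We extend $\upsilon=\ord_F$ to $k(W)(s_1,\ldots,s_N)$ by successive Gauss extensions. If $\cR$ is the filtration defining the $i$-th transform, put
\[
\upsilon(s_i)=\min_{j>0}\frac{\upsilon(\cR_{j/\ell_i})}{j}.
\]
The minimum exists by finite generation, and this choice gives $\upsilon$ a center on $X_i$. The resulting valuation is monomial with respect to $F\times\mathbb{A}^N$ and the divisors $s_i=0$, so $\ld'(\upsilon)=\ld(F)$.

The center of $\upsilon$ on $X_N$ is invariant under the torus. Its image in $W$ is therefore closed, and so the center contains a closed point $\zeta$ over $\xi$. The vector $(\upsilon(x),\upsilon(s))$ lies in $P_\zeta^\vee$, and $\LCT\leq c$ at this vector by \eqref{EqDiscr}. Since $\LCT$ is a quotient of non-negative linear forms, $\LCT\leq c$ on some ray of $P^\vee_\zeta$.

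Finally, a ray is cut out by $n+N-1$ independent equations from a finite list, whose coefficients are polynomials in $A$. The last assertion follows from Cramer's rule.
\end{proof}

\section{Applications and examples}

Deleting rows or columns, or adding a zero row, preserves $C$-tameness. We enlarge $C$ so that Theorem~\ref{ThBound} holds for all matrices with at most $m+1$ rows and $n$ columns. A \emph{resolution} of a variety is a projective birational morphism from a smooth variety.

\begin{Corollary}
If $\fa$ is supported on a $C$-tame matrix, then every irreducible component $Z$ of $V(\fa)$ has a resolution.
\end{Corollary}

\begin{proof}
Restricting to a coordinate subspace, we may assume that $Z$ meets $T$. We may also assume that $\fa\neq0$. Let $X_i$ be the first model on which the set $S$ of \ref{Blow} meets the fiber over the generic point of $Z$. It exists because $I_N=\OO$. That fiber is a torsor under the torus, and $S\subset V(I_i)$ is invariant. So the closure $Z_i$ of the fiber is a component of $S$, and it is not contained in $E_i$.

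At a closed point of $Z_i$, no monomials can then occur in \ref{DefPrep}(2). Thus $S$ is locally $V(z_1,\ldots,z_h)$, which is toroidal and hence normal. It follows that $Z_i$ is a toroidal model over $Z$, and Proposition~\ref{PropModel} applies.
\end{proof}

In the next statement the polynomial $g$ may be wildly ramified or inseparable.

\begin{Corollary}
Let $f$ be a non-constant linear combination of $x^{a_1},\ldots,x^{a_m}$, with $A$ being $C$-tame, and let $g\in k[y]$ be non-constant. Then every irreducible component of the hypersurface $g(y)=f(x)$ in $\mathbb{A}^{n+1}$ has a resolution.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{ThBound} to $(f-c)$, for $c\in k$. By part (2) of that theorem, the logarithmic form $d\log(f-c)$ does not vanish at any point of $X_N$ over $\{f=c\}$.

Let $B$ be a component of the critical locus of $f|_T$, and take $c\in f(B)$. Suppose that $f$ is not constant on $B$. Then $d\log(f-c)$ vanishes on the closure in $X_N$ of the preimage of $B\setminus\{f=c\}$. This closure is invariant, so it has a point over $B\cap\{f=c\}$, a contradiction. Hence $f|_T$ has finitely many critical values. The same argument applies to every torus orbit of $W$ on which $f$ is not constant. Let $\Sigma\subset k$ be the finite set of all critical values on all orbits, including the constant values.

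The ideal generated by $\prod_{c\in\Sigma}(f-c)$ is locally supported on $A$ with a zero row added. Let $X_N$ be its model. The morphism $f:X_N\to(\mathbb{A}^1,\Sigma)$ is logarithmically smooth, because its logarithmic differential vanishes nowhere \cite[Proposition~3.12]{Ka89}. Over $\Sigma$ this is Theorem~\ref{ThBound}(2), and elsewhere it follows from the choice of $\Sigma$.

Form the fine saturated base change by $g:(\mathbb{A}^1,g^{-1}\Sigma)\to(\mathbb{A}^1,\Sigma)$. It is logarithmically smooth over $k$, hence toroidal, and it is finite over $X_N$. Over $T\setminus f^{-1}(\Sigma)$ it is the ordinary base change. Its components are therefore toroidal models over the components of the hypersurface. We conclude by Proposition~\ref{PropModel}.
\end{proof}

\begin{Example}
Let $a>b>0$ and $c\geq2$, and consider
\[
f=b\,x_1^a-a\,x_1^b+(a-b)+x_2^c,\qquad\xi=(1,0).
\]
Suppose that $p$ does not divide $2ab(a-b)c$. The part of $f$ depending on $x_1$ has a double root at $1$, so $f$ is degenerate for its Newton polygon. In a suitable presentation at $\xi$ we have $f=z^2+x_2^c$.

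The weight is $(1/2,0,\ldots)$, and the filtration is generated by $z$ in degree $1/2$ and $x_2^c$ in degree $1$. So $\ell_1=2$ and $\kappa_1=1$. The exceptional divisor has ray $(v_1,v_2,\sigma_1)=(0,2,c)$. On it $\LCT$ takes the value $(2+c)/(2c)$, which is $\lct_\xi(f)$.

If instead $p$ divides $a-b$ but not $ab$, then $f=b\,x_1^b(x_1^{a-b}-1)+x_2^c$, and the root $1$ has multiplicity at least $p$. So tameness has to involve more than the individual exponents.
\end{Example}

\begin{Example}\label{ExWild}
Let $a=p^eb$ with $b$ prime to $p$. The log canonical threshold of $x^a-1$ at $1$ is $p^{-e}$. A rational function of $a$ which takes this value for infinitely many $b$ is constant. Hence no finite set of rational functions gives all these thresholds, and Theorem~\ref{ThLct} fails without tameness for every prime $p$.
\end{Example}

\begin{thebibliography}{BGMW11}

\bibitem[AS07]{AS}
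M.~Aschenbrenner and H.~Schoutens.
\newblock Lefschetz extensions, tight closure and big Cohen--Macaulay algebras.
\newblock {\em Israel J. Math.}, 161:221--310, 2007.

\bibitem[ATW20]{ATW20}
D.~Abramovich, M.~Temkin, and J.~W{\l}odarczyk.
\newblock Principalization of ideals on toroidal orbifolds.
\newblock {\em J. Eur. Math. Soc.}, 22:3805--3866, 2020.

\bibitem[ATW24]{ATW24}
D.~Abramovich, M.~Temkin, and J.~W{\l}odarczyk.
\newblock Functorial embedded resolution via weighted blowings up.
\newblock {\em Algebra Number Theory}, 18, 2024.

\bibitem[Ax71]{Ax}
J.~Ax.
\newblock On Schanuel's conjectures.
\newblock {\em Ann. of Math. (2)}, 93:252--268, 1971.

\bibitem[BE14]{BE}
R.~Blanco and S.~Encinas.
\newblock A procedure for computing the log canonical threshold of a binomial ideal.
\newblock arXiv:1405.3942.

\bibitem[Ber17]{Be}
D.~Bergh.
\newblock Functorial destackification of tame stacks with abelian stabilisers.
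\newblock {\em Compos. Math.}, 153:1257--1315, 2017. Numbering as in arXiv:1409.5713.

\bibitem[BGMW11]{BGMW}
E.~Bierstone, D.~Grigoriev, P.~Milman, and J.~W{\l}odarczyk.
\newblock Effective Hironaka resolution and its complexity.
\newblock {\em Asian J. Math.}, 15:193--228, 2011. Version with appendix: arXiv:1206.3090.

\bibitem[Bla10]{Bl}
R.~Blanco.
\newblock Desingularization of binomial varieties in arbitrary characteristic. Part II. Combinatorial desingularization algorithm.
\newblock arXiv:1009.0636.

\bibitem[BM04]{BM04}
E.~Bierstone and P.~Milman.
\newblock Resolution of singularities in Denjoy--Carleman classes.
\newblock {\em Selecta Math. (N.S.)}, 10:1--28, 2004.

\bibitem[BM06]{BM06}
E.~Bierstone and P.~Milman.
\newblock Desingularization of toric and binomial varieties.
\newblock {\em J. Algebraic Geom.}, 15:443--486, 2006.

\bibitem[Boa67]{Bo}
J.~M. Boardman.
\newblock Singularities of differentiable maps.
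\newblock {\em Publ. Math. IH\'ES}, 33:21--57, 1967.

\bibitem[CP08]{CP}
V.~Cossart and O.~Piltant.
\newblock Resolution of singularities of threefolds in positive characteristic I, II.
\newblock {\em J. Algebra}, 320:1051--1082, 2008, and 321:1836--1976, 2009.

\bibitem[GT02]{GT}
P.~D. Gonz\'alez P\'erez and B.~Teissier.
\newblock Embedded resolutions of non necessarily normal affine toric varieties.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 334:379--382, 2002.

\bibitem[How01]{Ho}
J.~A. Howald.
\newblock Multiplier ideals of monomial ideals.
\newblock {\em Trans. Amer. Math. Soc.}, 353:2665--2671, 2001.

\bibitem[Kat89]{Ka89}
K.~Kato.
\newblock Logarithmic structures of Fontaine--Illusie.
\newblock In {\em Algebraic analysis, geometry, and number theory}, pages 191--224. Johns Hopkins Univ. Press, 1989.

\bibitem[Kat94]{Ka}
K.~Kato.
\newblock Toric singularities.
\newblock {\em Amer. J. Math.}, 116:1073--1099, 1994.

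\bibitem[Kho91]{Kh}
A.~G. Khovanskii.
\newblock {\em Fewnomials}.
\newblock Transl. Math. Monogr. 88. Amer. Math. Soc., 1991.

\bibitem[KKMS73]{KKMS}
G.~Kempf, F.~Knudsen, D.~Mumford, and B.~Saint-Donat.
\newblock {\em Toroidal embeddings I}.
\newblock Lecture Notes in Math. 339. Springer, 1973.

\bibitem[Kow14]{Ko}
P.~Kowalski.
\newblock Ax--Schanuel condition in arbitrary characteristic.
\newblock arXiv:1402.1951.

\bibitem[McQ20]{McQ}
M.~McQuillan.
\newblock Very functorial, very fast, and very easy resolution of singularities.
\newblock {\em Geom. Funct. Anal.}, 30:858--909, 2020.

\bibitem[Que22]{Qu}
M.~H. Quek.
\newblock Logarithmic resolution via weighted toroidal blow-ups.
\newblock {\em Algebr. Geom.}, 9:311--363, 2022.

\bibitem[ST09]{ST}
T.~Shibuta and S.~Takagi.
\newblock Log canonical thresholds of binomial ideals.
\newblock {\em Manuscripta Math.}, 130:45--61, 2009.

\bibitem[W{\l}o22]{Wl}
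J.~W{\l}odarczyk.
\newblock Functorial resolution by torus actions.
\newblock arXiv:2203.03090.

\end{thebibliography}
\end{document}
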